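# Zeroth law and additivity in bulk-driven systems in contact: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which contacts between driven systems admit nonequilibrium chemical potentials in the weak contact limit. The contact obeys detailed balance at equilibrium and is otherwise arbitrary. The zeroth law holds for all driven states if and only if the mean current, a bilinear form in the local distributions of the two systems, has rank two. Chemical potentials then exist and equalize, even without factorized rates or macroscopic detailed balance. The large deviation function of the densities is additive for all driven states if and only if every exchange transfers the same number of particles and the coarse-grained rates factorize. The sufficient condition of Guioth and Bertin is thus necessary for additivity, but not for the zeroth law. An exactly solvable lattice gas shows that both obstructions occur at arbitrarily weak drive. We also describe all single-site contacts obeying the zeroth law. They include the Metropolis rule between identical sites holding at most two particles.

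## Introduction

A chemical potential is useful because it predicts what happens when two systems exchange particles. For driven steady states, this idea has been formalized in two ways:

(i) by the zeroth law, which states that coexistence at zero current is transitive [1–3];

(ii) by additivity of the large deviation function of the two densities, whose derivatives then define the chemical potentials [4,5].

Guioth and Bertin [6,7] showed that both properties hold in the weak contact limit when the exchange rates factorize and obey a macroscopic detailed balance relation. This covers the rates of Sasa and Tasaki [1], and it underlies a nonequilibrium grand-canonical ensemble [8]. The condition is only sufficient. Outside it, non-additivity has been supported by genericity arguments, perturbation theory and examples [6,7,9], and violations of the zeroth law have been found for Metropolis rates [2,3]. To our knowledge, no necessary and sufficient condition has been given for either property.

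In this Letter we give one for each. The two conditions differ. Additivity forces the contact to be of the Guioth–Bertin type, whereas equalizing chemical potentials exist for a strictly larger class of contacts, which we identify. The arguments are non-perturbative, and allow any number of particles to be exchanged at once.

## Weak contact and coarse-grained dynamics

We use the set-up of [6]. Two Markovian systems A and B conserve particles and are coupled to heat baths at the same temperature. Energies and chemical potentials are in units of $k_BT$.

The contact acts on a region of each system, large enough to contain all the sites on which its rates and energy changes depend. The two regions have finitely many configurations $\alpha$ and $\beta$, with particle numbers $N(\alpha)$, $N(\beta)$ and energies $H_A(\alpha)$, $H_B(\beta)$. A *move* $t:(\alpha,\beta)\to(\alpha',\beta')$ transfers
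$$n_t=N(\alpha')-N(\alpha)=N(\beta)-N(\beta')\ne0$$
particles to A, at a rate $T_t>0$ that does not depend on the drives. There is at least one move, and each move has a reverse $\bar t$ with
$$T_t\,e^{-H_A(\alpha)-H_B(\beta)}=T_{\bar t}\,e^{-H_A(\alpha')-H_B(\beta')}. \tag{1}$$

In the weak contact limit, each system relaxes between exchanges. It then enters only through the steady-state distribution of its contact region, denoted $p(\alpha)$ for A and $q(\beta)$ for B. These depend on the densities and on the drives. The coarse-grained rates and the mean current into A are the bilinear forms
$$\varphi_n(p,q)=\sum_{t:\,n_t=n}T_t\,p(\alpha)q(\beta),\qquad J=\sum_n n\,\varphi_n . \tag{2}$$

Write the distribution of the densities as $e^{-VI(\rho_A,\rho_B)}$, where $V=V_A+V_B$. Set $\gamma=V_A/V$ and $I'=\gamma^{-1}\partial_{\rho_A}I-(1-\gamma)^{-1}\partial_{\rho_B}I$. As in [6,7,9], we take as our starting point that $I'$ is the non-trivial root of
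$$\sum_n\varphi_n\,\big(e^{nI'}-1\big)=0 . \tag{3}$$
Additivity means that $I'$ is a function of $\rho_A$ minus a function of $\rho_B$.

We remove the trivial root by introducing
$$\Gamma_s(p,q)=\sum_n\varphi_n(p,q)\,\frac{e^{ns}-1}{s},\qquad \Gamma_0=J . \tag{4}$$
For a move with $n=n_t>0$, define
$$m_A(t)=\frac1n\ln\frac{p(\alpha')e^{H_A(\alpha')}}{p(\alpha)e^{H_A(\alpha)}},\qquad m_B(t)=\frac1n\ln\frac{q(\beta)e^{H_B(\beta)}}{q(\beta')e^{H_B(\beta')}} .$$
Pairing each move with its reverse and using (1), we get
$$\Gamma_s=\sum_{t:\,n_t>0}T_t\,p(\alpha)q(\beta)\,\frac{e^{n_ts}-1}{s}\Big(1-e^{n_t[m_A(t)-m_B(t)-s]}\Big). \tag{5}$$
Eq. (4) shows that $\partial_s\Gamma_s>0$. Hence $\Gamma_s$ has a unique zero $s=I'(p,q)$, which is real-analytic in $(p,q)$ and has the sign of $-J$. By (5),
$$\min_t\,(m_A-m_B)\le I'\le\max_t\,(m_A-m_B). \tag{6}$$

Let $\pi_k^\mu$ ($k=A,B$) be the equilibrium distribution of the contact region at chemical potential $\mu\in\mathbb R$. We assume that it is positive and continuous in $\mu$. It satisfies $m_k(t)=\mu$ for every move, so that
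$$I'(\pi_A^\mu,\pi_B^\nu)=\mu-\nu,\qquad \varphi_{-n}(\pi_A^\mu,\pi_B^\nu)=e^{n(\mu-\nu)}\varphi_n(\pi_A^\mu,\pi_B^\nu). \tag{7}$$
For $\mu_1\neq\mu_2$, the $2\times2$ matrix $M_{ij}=J(\pi_A^{\mu_i},\pi_B^{\mu_j})$ has a zero diagonal and non-zero off-diagonal entries. It is invertible, so the rank of $J$ is at least two.

Symmetries such as translation invariance may confine the local distributions to a linear subspace $E_k$ containing the $\pi_k^\mu$. In that case all forms, ranks and open sets refer to $E_k$. Otherwise $E_k$ is the whole space. A *distribution* is a strictly positive, normalized element of $E_k$. We use one elementary fact repeatedly:

(S) If a linear form vanishes at a distribution $p_0$, then the distributions near $p_0$ at which it vanishes span its kernel.

Indeed, their positive multiples form a neighbourhood of $p_0$ in the kernel.

## Chemical potentials

For a given contact, the zeroth law reads
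$$J(p,q')=J(p',q')=J(p',q)=0\quad\Longrightarrow\quad J(p,q)=0 . \tag{8}$$
When the two sides of the contact are identical, $J$ is antisymmetric and (8) is the usual transitivity.

**Criterion 1.** *The following statements are equivalent.*

*(a) The zeroth law holds in a neighbourhood of one equilibrium pair $(\pi_A^\mu,\pi_B^\mu)$.*

*(b) The bilinear form $J$ has rank two.*

*(c) There are functions $\mu_A(p)$ and $\mu_B(q)$, defined on all distributions and equal to $\mu$ on $\pi_k^\mu$, such that $J(p,q)$ has the sign of $\mu_B(q)-\mu_A(p)$.*

Clearly (c) implies (8) for all distributions, and hence (a).

Assume (a), and take $p'=\pi_A^\mu$ and $q'=\pi_B^\mu$ in (8). By (S) and bilinearity, $J$ vanishes on the product of the hyperplanes $\ker J(\cdot,\pi_B^\mu)$ and $\ker J(\pi_A^\mu,\cdot)$. In bases adapted to these hyperplanes, its non-zero entries lie in one row and one column. Its rank is therefore at most two, which gives (b).

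Assume (b). By (5), $J(p,\pi_B^\nu)$ is negative for $\nu<\min_t m_A$ and positive for $\nu>\max_t m_A$. It therefore vanishes at some $\nu=\mu_A(p)$. The forms $J(p,\cdot)$, with $p\in E_A$, make up a two-dimensional space. Those that vanish at $\pi_B^\nu$ make up a line, spanned by $J(\pi_A^\nu,\cdot)$. Thus
$$J(p,\cdot)=c_A(p)\,J(\pi_A^{\mu_A(p)},\cdot).$$
Evaluating at $\pi_B^\nu$ with $\nu$ large gives $c_A>0$. By (7), the zero $\mu_A(p)$ is then unique. The same argument applied to B yields
$$J(p,q)=c_A(p)\,c_B(q)\,J\big(\pi_A^{\mu_A(p)},\pi_B^{\mu_B(q)}\big),\qquad c_A,c_B>0, \tag{9}$$
and (c) follows from (7). A similar link between transitivity and rank-two antisymmetric forms is known in utility theory [10].

The quantity $\mu_A$ is the reading of an equilibrium probe, in the operational sense of [2,3]. By (9), particles flow towards the lower chemical potential. Moreover $I'=0$ exactly when $\mu_A=\mu_B$, so this equality determines the stationary densities.

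The same holds on a connected network in which each system has the same function $\mu_k$ for all its links. If $J_{kl}$ is the current from $l$ into $k$, the deterministic evolution of the densities satisfies
$$\frac{d}{dt}\sum_kV_k\int^{\rho_k}\mu_k\,d\rho=\sum_{\rm links}(\mu_k-\mu_l)\,J_{kl}\le0 .$$
In a stationary state every term vanishes, so all the $\mu_k$ are equal and no current circulates.

For a contact of any rank, suppose that $p$ and $q$ both coexist with a probe at chemical potential $\mu$. Bilinearity gives exactly
$$J(p,q)=J\big(p-\pi_A^\mu,\;q-\pi_B^\mu\big). \tag{10}$$
This violation of the zeroth law is therefore always of second order in the local departure from equilibrium.

## Additivity of the large deviation function

Let $p,p'$ be the distributions of A at two densities, and $q,q'$ those of B at two densities. If $I$ is additive for this pair of systems, then the quantity
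$$D=I'(p,q)-I'(p',q)-I'(p,q')+I'(p',q') \tag{11}$$
vanishes. This is true even if the chemical potential of each system is allowed to depend on its partner.

**Criterion 2.** *The following statements are equivalent.*

*(a) $D$ vanishes on a non-empty open set of quadruples $(p,p',q,q')$.*

*(b) There are functions $\mu_A,\mu_B$ with $I'(p,q)=\mu_A(p)-\mu_B(q)$ for all distributions.*

*(c) There is an integer $\kappa\geq1$ such that every move has $n_t=\pm\kappa$, and each of $\varphi_{\kappa}$ and $\varphi_{-\kappa}$ is the product of a linear form in $p$ and a linear form in $q$.*

The function $D$ is analytic on a convex set, so (a) implies $D\equiv0$. Statement (b) follows with $\mu_A(p)=I'(p,\pi_B^0)$ and $\mu_B(q)=-I'(\pi_A^0,q)$, and (b) trivially implies (a). Under (c) we have $I'=\kappa^{-1}\ln(\varphi_{-\kappa}/\varphi_\kappa)$, which gives (b). This last implication is the result of [6]. The converse, from (b) to (c), is derived in Appendix A.

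For any contact not of type (c), $D$ is a non-zero analytic function and vanishes only on a closed set of measure zero. In particular, a contact that transfers both one and two particles is generically non-additive, however its rates are tuned.

Exceptional pairs of systems do exist. For instance, if the drives leave the local distributions in the equilibrium families $\pi_k^\mu$, then (7) gives additivity for every contact.

The obstruction is already present when only one system is driven. Take $E_A$ to be the whole space and $\pi_k^\mu\propto e^{-H_k+\mu N}$. Appendix B establishes the following.

*If $D$ vanishes for $q=\pi_B^\nu$ and $q'=\pi_B^{\nu'}$ on a non-empty open set of $(p,p',\nu,\nu')$, then all moves have $n_t=\pm\kappa$ for a single $\kappa$. Moreover, each $\varphi_{\pm\kappa}(p,\pi_B^\nu)$ is a linear form in $p$ times a function of $\nu$.*

## Driven lattice model

Both criteria involve open sets of local distributions. We now show that such sets are produced by nearest-neighbour lattice gases with a prescribed energy, in an arbitrarily weak uniform field. The construction uses the telescoping argument familiar from misanthrope processes [11]; see also [12] for driven dynamics with a prescribed measure.

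Consider a ring of $L\ge3$ cells. Each cell has finitely many configurations $\sigma$, with energy $\epsilon(\sigma)$ and a particle number $N(\sigma)$ that takes all the values $0,\dots,K$. Choose any function $w$, and set
$$F(\sigma)=e^{-\epsilon(\sigma)+w(\sigma)},\qquad \bar F(a)=\sum_{N(\sigma)=a}F(\sigma),$$
with $\bar F(a)=0$ outside $0\le a\le K$. Define
$$j(a,b)=\sum_{i\ge a}(2i-a-b)\,\bar F(i)\,\bar F(a+b-i). \tag{12}$$
The summand is odd under $i\to a+b-i$, and is non-negative for $2i>a+b$. It follows that $j(a,b)>0$ for $1\le a\le K$ and $0\le b\le K-1$, and that $j=0$ otherwise. In addition,
$$j(a,b)-j(a+1,b-1)=(a-b)\,\bar F(a)\bar F(b). \tag{13}$$

A hop to the right takes two adjacent cells $(\sigma,\tau)$ holding $(a,b)$ particles to any $(\sigma',\tau')$ holding $(a-1,b+1)$ particles. Let $\Delta\epsilon$ and $\Delta w$ be the resulting changes in the sums of $\epsilon$ and $w$ over the two cells. For a field $f>\max(0,\max\Delta w)$, we give this hop and its reverse the rates
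$$u_R=\frac{f}{1-e^{\Delta w-f}}\;\frac{j(a,b)\,F(\sigma')F(\tau')}{\bar F(a)\bar F(b)\bar F(a-1)\bar F(b+1)},\qquad u_L=u_R\,e^{\Delta\epsilon-f}. \tag{14}$$
They are positive and obey local detailed balance with energy $\epsilon$ and field $f$. The net flux along a hop is
$$F(\sigma)F(\tau)u_R-F(\sigma')F(\tau')u_L=f\,j(a,b)\,\frac{F(\sigma)F(\tau)F(\sigma')F(\tau')}{\bar F(a)\bar F(b)\bar F(a-1)\bar F(b+1)} .$$
Summing over hops and using (13), the net flux out of $(\sigma,\tau)$ across this bond is $f\,(a-b)F(\sigma)F(\tau)$. The differences $a-b$ sum to zero around the ring, so $\prod_iF(\sigma_i)$ is stationary.

Unless the ring is empty or full, hops connect all configurations with a given particle number, so this is the steady state. For $L\to\infty$, one cell has the distribution $\propto F(\sigma)x^{N(\sigma)}$, with a fugacity $x$ fixed by the density. If $w=f^2\tilde w$ with $\tilde w$ fixed, the rates tend as $f\to0$ to an equilibrium dynamics that is independent of $\tilde w$.

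First let the cell be the contact region, with $\epsilon=H_k$. Then every distribution is realized, and those close to equilibrium are realized at small $f$. Consequently, *any contact whose current has rank larger than two violates the zeroth law for lattice gases in an arbitrarily weak field*.

Next add to the cell one hard-core site, of zero energy, on which the contact does not act. The distribution of the contact region becomes
$$p_x(\alpha)\propto x^{N(\alpha)}\big[F(\alpha,0)+x\,F(\alpha,1)\big].$$
For $x\ne x'$, the linear map from $F$ to the unnormalized pair $(p_x,p_{x'})$ is invertible. This pair therefore sweeps out an open set as $w$ varies. At fixed distinct fugacities, $D$ is analytic in $(w_A,w_B)$, and by Criterion 2 it vanishes identically only for contacts of type (c). Consequently, *for any other contact, $I$ is non-additive for all $(w_A,w_B)$ outside a closed set of measure zero*. This again includes arbitrarily weak fields.

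## Single-site contacts

When each contact region is a single site with energy $\epsilon_k(a)$ and $0\le a\le K_k$ particles, Criterion 1 can be solved explicitly. By (1), the move $(a,b+n)\to(a+n,b)$ and its reverse have rates
$$C^{(n)}_{ab}\,e^{\epsilon_A(a)+\epsilon_B(b+n)}\qquad\text{and}\qquad C^{(n)}_{ab}\,e^{\epsilon_A(a+n)+\epsilon_B(b)},$$
with arbitrary $C^{(n)}_{ab}\ge0$. Introduce the polynomials
$$C^{(n)}(x,y)=\sum_{a,b}C^{(n)}_{ab}x^ay^b,\qquad \mathcal J(x,y)=\sum_{n\ge1}n\,(y^n-x^n)\,C^{(n)}(x,y).$$
The current $J(p,q)$ is obtained from $\mathcal J$ by the linear substitutions $x^a\mapsto p(a)e^{\epsilon_A(a)}$ and $y^b\mapsto q(b)e^{\epsilon_B(b)}$. We denote these by $\langle\cdot\rangle_p$ and $\langle\cdot\rangle_q$.

*The zeroth law holds if and only if there are polynomials $P,Q,R_A,R_B$ such that*
$$\mathcal J(x,y)=R_A(x)R_B(y)\,\big[Q(x)P(y)-P(x)Q(y)\big]. \tag{15}$$

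Such a form has rank at most two. Conversely, rank two means $\mathcal J=U_1(x)W_2(y)-U_2(x)W_1(y)$ for some non-zero polynomials. Since $\mathcal J(x,x)=0$, we have $U_2/U_1=W_2/W_1$. Writing this fraction as $P/Q$ in lowest terms gives (15). The chemical potential then solves
$$\langle R_AQ\rangle_p\;P(e^{\mu_A})=\langle R_AP\rangle_p\;Q(e^{\mu_A}). \tag{16}$$

Eq. (16) does not involve the partner. Each pair $(P,Q)$ for which the rates are non-negative thus defines a class of systems obeying the zeroth law, in which system $k$ has its own energy $\epsilon_k$ and its own half-contact $R_k$. The class of [6] corresponds to $P=x$ and $Q=1$.

As an example, take $P=x+\lambda x^2$ with $\lambda>0$, and $Q=1$. Let each $R_k$ have non-negative coefficients and degree at most $K_k-2$. The same current is produced by two different contacts:
$$C^{(1)}=R_AR_B\,(1+\lambda x+\lambda y),\qquad\text{or}\qquad C^{(1)}=R_AR_B,\quad C^{(2)}=\tfrac\lambda2R_AR_B .$$
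The first satisfies macroscopic detailed balance but is not factorized. The second is factorized, but generically breaks macroscopic detailed balance, since $\varphi_{-2}/\varphi_2\neq(\varphi_{-1}/\varphi_1)^2$. Neither is of type (c). Yet in both cases the chemical potentials defined by
$$e^{\mu_A}+\lambda e^{2\mu_A}=\frac{\langle(x+\lambda x^2)R_A\rangle_p}{\langle R_A\rangle_p} \tag{17}$$
and by its counterpart for B equalize exactly, at any drive. Neither of the two conditions of [6] is therefore needed for the zeroth law.

## Metropolis contact

An antisymmetric $3\times3$ matrix has rank at most two. Hence *every symmetric contact between identical sites holding at most two particles obeys the zeroth law*.

Consider single-particle Metropolis rates $\min(1,e^{-\Delta H})$, with on-site repulsion $\delta=\epsilon(2)-2\epsilon(1)+\epsilon(0)>0$. Then
$$\varphi_{1}=p_0q_1+p_0q_2+e^{-\delta}p_1q_1+p_1q_2,$$
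and $\varphi_{-1}$ follows by exchanging $p$ and $q$. The current is
$$J=(1-p_2)(1-q_0)-(1-p_0)(1-q_2). \tag{18}$$
The ratio $(1-p_0)/(1-p_2)$ therefore equalizes, whatever the drives.

The large deviation function is nevertheless not additive. For the lattice gas (14) with single-site cells, $p_a\propto F_ax^a$ and $q_b\propto G_by^b$, so
$$e^{I'}=\frac xy\;\frac{F_1G_0+F_2G_0\,x+e^{-\delta}F_1G_1\,y+F_2G_1\,xy}{F_0G_1+e^{-\delta}F_1G_1\,x+F_0G_2\,y+F_1G_2\,xy}. \tag{19}$$
Both polynomials are irreducible, because their $2\times2$ coefficient determinants are proportional to $1-e^{-\delta}$. By unique factorization, (19) is a function of $x$ times a function of $y$ only if they are proportional. This requires $F_0F_2=e^{-\delta}F_1^2$ and $G_0G_2=e^{-\delta}G_1^2$. Thus $I$ is additive only if both systems have equilibrium weights.

With three particles per site, the zeroth law itself fails. Let $\epsilon$ be strictly convex, and set $d=\epsilon(3)-\epsilon(2)-\epsilon(1)+\epsilon(0)>0$. All the entries of $J$ above the diagonal equal $1$, except $J_{12}=1-e^{-d}$. The Pfaffian is
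$$J_{01}J_{23}-J_{02}J_{13}+J_{03}J_{12}=1-e^{-d}\neq0,$$
so the rank is four.

## Conclusion

We have obtained necessary and sufficient conditions on a weak contact for two properties that are often treated together. The zeroth law, and with it an equalizing chemical potential, is equivalent to a current of rank two. Additivity is equivalent to a single transferred particle number with factorized rates. The first condition is strictly weaker. It gives chemical potentials in cases that are left without one in [6,9], where they are defined through additivity.

The gap between the two properties closes in the geometry used for the Katz–Lebowitz–Spohn model [2,3]. There a particle hops between two hard-core sites, at a rate that depends on their neighbours. The forms $\varphi_1$ and $\varphi_{-1}$ then occupy disjoint rows and disjoint columns, so their ranks add on unconstrained spaces $E_k$. Rank two is then the same as factorization. This agrees with the finding of Dickman and Motai [3] that Sasa–Tasaki rates are consistent while Metropolis rates are not. Eq. (10) may also help to explain why the violations reported in [2] are small. Unlike in [5], the contact is never adjusted to the drives.

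Our results rest on the weak contact equation (3), and concern one conserved quantity and finite contact regions. Finite exchange rates, continuous exchanges and several conserved species are not covered.

## Appendix A: Derivation of Criterion 2

We show that (b) implies (c). By (7), a common constant can be chosen so that $\mu_k(\pi_k^\mu)=\mu$. Since $J$ has the sign of $-I'$, Criterion 1 shows that $J$ has rank two.

Let $\mathcal U$ be the two-dimensional space of the forms $J(\cdot,q)$, and $\mathcal W$ that of the forms $J(p,\cdot)$. Because $M$ is invertible, an element of either space is determined by its values at two distinct equilibrium distributions.

*Step 1: all rates lie in these spaces.* Fix a distribution $q$ and a real $s$, and put $\mu=\mu_B(q)+s$. For a distribution $p$,
$$\Gamma_s(p,q)=0\iff\mu_A(p)=\mu\iff J(p,\pi_B^\mu)=0 .$$
These conditions hold at $p=\pi_A^\mu$. By (S), $\Gamma_s(\cdot,q)$ is a multiple of $J(\cdot,\pi_B^\mu)$, so it belongs to $\mathcal U$ for every $s$. The functions $(e^{ns}-1)/s$ with $n\ne0$ are linearly independent. Hence (4) gives $\varphi_n(\cdot,q)\in\mathcal U$ for every $n$. In the same way, $\varphi_n(p,\cdot)\in\mathcal W$.

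*Step 2: only one particle number is transferred.* Identify each $u\in\mathcal U$ with the function $\mu\mapsto u(\pi_A^\mu)$. Take $n>0$ with $\varphi_n\neq0$, take any $\nu$, and let
$$g(\mu)=\varphi_n(\pi_A^\mu,\pi_B^\nu)>0 .$$
By (7), $e^{n\mu}g=e^{n\nu}\varphi_{-n}(\pi_A^\mu,\pi_B^\nu)$ also belongs to $\mathcal U$. The functions $g$ and $e^{n\mu}g$ are independent, so they form a basis of $\mathcal U$.

Let $g'$ correspond to any other choice $(n',\nu')$. There are constants $a,b,c,d$ with
$$g'=(a+be^{n\mu})\,g,\qquad e^{n'\mu}g'=(c+de^{n\mu})\,g .$$
Dividing by $g$, we find for all $\mu$
$$a\,e^{n'\mu}+b\,e^{(n+n')\mu}=c+d\,e^{n\mu}.$$
The exponent $n+n'$ exceeds all the others, so $b=0$. Then $a\ne0$, which forces $n'=n$.

There is thus a single value $n=\kappa$, and $g'$ is proportional to $g$. It follows that, for every $\nu$, the forms $\varphi_{\pm\kappa}(\cdot,\pi_B^\nu)$ are multiples of two fixed forms $u_\pm\in\mathcal U$, namely those identified with $g$ and $e^{\kappa\mu}g$.

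*Step 3: the rates factorize.* As a functional on $\mathcal W$, any $q$ coincides with a linear combination of $\pi_B^{\mu_1}$ and $\pi_B^{\mu_2}$. Since $\varphi_{\pm\kappa}(p,\cdot)\in\mathcal W$ for all $p$, the form $\varphi_{\pm\kappa}(\cdot,q)$ is also a multiple of $u_\pm$, with a coefficient linear in $q$. This is (c).

## Appendix B: Contact with an equilibrium system

By analyticity and (7), the hypothesis gives $I'(p,\pi_B^\nu)=\mu_A(p)-\nu$ for all $p$ and $\nu$, where $\mu_A(p)=I'(p,\pi_B^0)$. As in Step 1, $\Gamma_{\mu-\nu}(\cdot,\pi_B^\nu)$ is then a multiple of $\ell_\mu=J(\cdot,\pi_B^\mu)$ for all $\mu$ and $\nu$.

Set $x=e^\mu$, $y=e^\nu$ and $h(\alpha)=p(\alpha)e^{H_A(\alpha)}$. For each move with $n_t>0$, set $C_t=T_te^{-H_A(\alpha_t)-H_B(\beta_t)}$ and $b_t=N(\beta'_t)$. By (5), the linear form
$$\sum_{t:\,n_t>0}C_t\,y^{b_t}\,(x^{n_t}-y^{n_t})\,\big[h(\alpha_t)-x^{-n_t}h(\alpha'_t)\big]$$
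is a multiple of $\ell_\mu$ for every $y>0$. The same is therefore true of the coefficient of each power of $y$. Up to a sign, the lowest and highest coefficients are
$$X=\sum_{b_t\ \rm minimal}C_t\big[x^{n_t}h(\alpha_t)-h(\alpha'_t)\big],\qquad Y=\sum_{b_t+n_t\ \rm maximal}C_t\big[h(\alpha_t)-x^{-n_t}h(\alpha'_t)\big].$$
Neither form is zero, because the least occupied configuration appearing in it has a positive coefficient. Hence $X=c(x)Y$ with $c(x)\neq0$.

Among the configurations appearing in $X$ or $Y$, one with the fewest particles occurs only as an $\alpha_t$. Comparing its coefficients shows that $c(x)$ is a polynomial with non-negative coefficients and no constant term. A configuration with the most particles occurs only as an $\alpha'_t$. Comparing its coefficients shows that $1/c(x)$ is a polynomial in $1/x$. Therefore $c(x)=c_0x^{r}$, with $c_0>0$ and $r\ge1$.

In $X$, every positive power of $x$ multiplies a form with non-negative coefficients. In $c_0x^rY$, every power other than $x^r$ multiplies a form with non-positive coefficients. So $X=x^rv_1-v_0$ for two fixed forms $v_0,v_1$, and all the $\ell_\mu$ lie in their span $\mathcal U$. Since $M$ is invertible, $\mathcal U$ is two-dimensional and its elements are determined by their values on the $\pi_A^\mu$.

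Thus $\Gamma_s(\cdot,\pi_B^\nu)\in\mathcal U$ for all $s$ and $\nu$, which gives $\varphi_n(\cdot,\pi_B^\nu)\in\mathcal U$ as in Step 1. Step 2 of Appendix A uses only these properties of $\mathcal U$, and yields the statement.

## References

[1] S. Sasa and H. Tasaki, J. Stat. Phys. **125** (2006) 125.

[2] P. Pradhan, C. P. Amann and U. Seifert, Phys. Rev. Lett. **105** (2010) 150601; P. Pradhan, R. Ramsperger and U. Seifert, Phys. Rev. E **84** (2011) 041104.

[3] R. Dickman and R. Motai, Phys. Rev. E **89** (2014) 032134, arXiv:1401.1678.

[4] E. Bertin, O. Dauchot and M. Droz, Phys. Rev. Lett. **96** (2006) 120601; E. Bertin, K. Martens, O. Dauchot and M. Droz, Phys. Rev. E **75** (2007) 031120.

[5] S. Chatterjee, P. Pradhan and P. K. Mohanty, Phys. Rev. E **91** (2015) 062136, arXiv:1410.6978.

[6] J. Guioth and E. Bertin, EPL **123** (2018) 10002, arXiv:1801.07483.

[7] J. Guioth and E. Bertin, Phys. Rev. E **100** (2019) 052125, arXiv:1909.00432.

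[8] J. Guioth and E. Bertin, Phys. Rev. E **103** (2021) 022107, arXiv:2007.10855.

[9] J. Guioth and E. Bertin, J. Stat. Mech. (2020) 063209, arXiv:1912.00529.

[10] P. C. Fishburn, J. Math. Psychol. **26** (1982) 31; J. Econ. Theory **31** (1983) 293.

[11] C. Cocozza-Thivent, Z. Wahrsch. Verw. Gebiete **70** (1985) 509.

[12] L. De Carlo and D. Gabrielli, J. Stat. Phys. **168** (2017) 1191, arXiv:1703.02418.
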